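\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Hm}{\mathscr{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Hitting probabilities for the fractional stochastic heat equation on the circle: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nualart and Viens bounded the hitting probabilities of a system of linear heat equations on the circle, driven by a noise that is fractional in time, in terms of capacity and Hausdorff measure. We give a short, self-contained proof which treats all Hurst parameters at once and uses no fractional calculus and no estimate of a Gaussian supremum. At one endpoint of their hypothesis the upper bound turns out to be false above the critical dimension. There we give a counterexample and prove the bound with the appropriate logarithmic correction.
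\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H15, 60J45; Secondary: 60G15, 60G17.

\section{Introduction and main results}

Fix $H\in(0,1)$, and let $u=(u_1,\dots,u_d)$ solve
\begin{equation}\label{spde}
\frac{\partial u_i}{\partial t}(t,x)=\Delta_xu_i(t,x)+\frac{\partial B_i^H}{\partial t}(t,x),\qquad u_i(0,x)=0,\qquad t>0,\ x\in S^1 .
\end{equation}
The noises $B_i^H$ are independent centered Gaussian fields. In time they are fractional Brownian with parameter $H$, and in space they have the (possibly distribution-valued) covariance $\sum_{n\ge0}q_n\cos(n(x-y))$, where $q_n\ge0$. By the solution we mean the mild solution of \cite{TTV03},
\begin{equation}\label{mild}
u_i(t,x)=\sum_{n\ge0}\sqrt{q_n}\,\bigl(\cos(nx)X_{i,n}(t)+\sin(nx)X'_{i,n}(t)\bigr).
\end{equation}
Here all the processes $X_{i,n},X'_{i,n}$ are independent, and those of index $n$ have the law of $t\mapsto\int_0^te^{-n^2(t-r)}B(dr)$, with $B$ a standard fractional Brownian motion of parameter $H$. As in \cite{NV}, we assume throughout that for some $n_0\ge1$ and some $\alpha\in(0,1]$ with $\alpha\ne2H$,
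\begin{equation}\label{hq}
c\,n^{4H-2\alpha-1}\le q_n\le C\,n^{4H-2\alpha-1}\qquad(n\ge n_0).
\end{equation}

We begin with the regularity of $u$. Set
\[
\gamma:=\frac\alpha2\wedge H,\qquad
\beta:=\frac1\alpha+\frac1\gamma=\frac1\alpha+\Bigl(\frac2\alpha\vee\frac1H\Bigr),\qquad
\ell(r):=\begin{cases}1&\text{if }\alpha<1,\\ \sqrt{\log(e+1/r)}&\text{if }\alpha=1.\end{cases}
\]
For $p=(t,x)$ and $p'=(s,y)$, let
\[
\rho(p,p'):=|t-s|^\gamma\vee\bigl(|x-y|^\alpha\,\ell(|x-y|)\bigr),
\]
where the last term is $0$ if $x=y$. We will see that, locally and away from $t=0$, the increment $u_i(p)-u_i(p')$ has standard deviation of exact order $\rho(p,p')$. A reader interested only in $\alpha<1$ can erase $\ell$ everywhere.

The hitting estimates require some notation. The energy of a measure $\mu$ for a kernel $K$ is $I_K(\mu):=\iint K(|a-b|)\,\mu(da)\mu(db)$. The capacity $\Capa_K(A)$ is the supremum of $1/I_K(\mu)$ over probability measures $\mu$ on the compact set $A$. We write $\Capa_\delta$ when the kernel is
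\[
K_\delta(r):=r^{-\delta}\ \ (\delta>0),\qquad K_0(r):=\log(N_0/r),\qquad K_\delta(r):=1\ \ (\delta<0).
\]
For subsets of $[-M,M]^d$, any fixed $N_0>2M\sqrt d$ will do. The Hausdorff measure $\Hm_g(A)$ is the limit as $\e\downarrow0$ of the infimum of $\sum_ig(2r_i)$ over covers of $A$ by open balls $B(z_i,r_i)$ with $r_i\le\e$. We write $\Hm_\delta$ when $g(r)=r^\delta$ with $\delta\ge0$, and set $\Hm_\delta:=\infty$ for $\delta<0$.

\begin{thm}\label{t1}
Assume \eqref{hq}. Let $I\subset(0,T]$ and $J\subset[0,2\pi)$ be non-trivial compact intervals, and let $M>0$. There is $C<\infty$ such that every compact set $A\subseteq[-M,M]^d$ satisfies
\begin{equation}\label{lower}
\P\{u(I\times J)\cap A\ne\emptyset\}\ge C^{-1}\,\Capa_{d-\beta}(A)
\end{equation}
and, unless $\alpha=1$ and $d>\beta$,
\begin{equation}\label{upper}
\P\{u(I\times J)\cap A\ne\emptyset\}\le C\,\Hm_{d-\beta}(A).
\end{equation}
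\end{thm}

This is Theorem 1.1 of Nualart and Viens \cite{NV}, except that the statement there has no exception for $\alpha=1$, $d>\beta$. The exception cannot be removed.

\begin{thm}\label{t2}
In the setting of Theorem \ref{t1}, suppose that $\alpha=1$ and $d>\beta$. Let $g(r):=r^{d-\beta}\ell(r)$.
\begin{itemize}
\item[\textnormal{(a)}] There is $C<\infty$ such that every compact set $A\subseteq[-M,M]^d$ satisfies
\[
C^{-1}\,\Capa_{1/g}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le C\,\Hm_g(A).
\]
\item[\textnormal{(b)}] Some compact set $A\subseteq[-M,M]^d$ with $\Hm_{d-\beta}(A)=0$ is hit by $u(I\times J)$ with positive probability. Hence \eqref{upper} fails.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] The discrepancy comes from the proof of \cite[Lemma 2.1]{NV}. It uses the bound $\sum_{n\le1/r}n^{1-2\alpha}\le Cr^{2\alpha-2}$, which misses a logarithm at $\alpha=1$.
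\item[(b)] For every $\alpha$ allowed by \eqref{hq}, the two theorems show that points are polar if $d>\beta$ and nonpolar if $d<\beta$.
\end{itemize}
\end{rem}

Two examples illustrate the range of the results.
\begin{itemize}
\item Noise that is white in space has $q_n\equiv1$. For $\frac14<H\le\frac34$ this gives $\alpha=2H-\frac12$ and $\beta=6/(4H-1)$. Theorem \ref{t2} applies when $H=\frac34$ and $d\ge4$.
\item Noise that is fractional in space, with parameter $H'\in(0,1)$, has $q_n=n^{1-2H'}$ for $n\ge1$. If $\alpha=2H+H'-1$ lies in $(0,1]$, then $\beta=3/\alpha$.
\end{itemize}

For space-time white noise, bounds of this form are due to Dalang, Khoshnevisan and Nualart \cite{DKN}. Their extension in \cite{NV} builds on \cite{TTV04,SV}. Most of its length goes into variance estimates: the cases $H\ge\frac12$ and $H<\frac12$ are separated, and in the second case terms of opposite signs arising from the Volterra kernel of $B$ have to be balanced. The passage from variance estimates to hitting probabilities was later turned into general criteria, in \cite{BLX,DS} for power functions and in \cite{NV13,HS} for other gauges. Theorem \ref{t2}(a) is of the type obtained in \cite{HS} for a heat equation on Euclidean space with $H>\frac12$, where the logarithm had been found in \cite{TX}. Local nondeterminism for related equations is proved in \cite{LX,CLX}.

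We use none of these estimates or criteria. The only results we quote are the Mandelbrot--Van Ness representation and Kolmogorov's continuity theorem. The proof rests on three observations.
\begin{itemize}
\item Each Fourier mode is $B(t)$ minus a weighted average of the past of $B$. The triangle inequality then bounds its increments from above and its conditional variance from below, for every $H$.
\item An exact identity, \eqref{identity} below, separates space from time in each mode. No case distinction on the relative sizes of $|t-s|$ and $|x-y|$ is needed.
\item The bivariate density estimate, which is needed for the lower bound in any case, also gives the sharp upper bound by a union bound over dyadic grids. This replaces the Gaussian regression and supremum estimates of \cite{DKN,NV,BLX,DS,HS}.
\end{itemize}
Several ingredients are classical. Formula \eqref{ibp} is the usual integration by parts for the fractional Ornstein--Uhlenbeck process \cite{CKM}. Discarding the past in a moving-average representation is a standard way to prove local nondeterminism. Our lower bound is the second moment method with Gaussian smoothing, as in \cite{Kahane,BLX}, and our union bound is a variant of Kolmogorov's chaining.

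Section 2 contains the variance estimates and Section 3 the density estimate. The hitting bounds are derived in Section 4, and the set of Theorem \ref{t2}(b) is constructed in the Appendix.

The letters $c,C$ stand for positive finite constants depending only on $H,\alpha,(q_n),d,I,J,M$, and $\asymp$ means comparison up to such constants. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|$ for the Euclidean norm.

\section{Regularity of the solution}

\subsection{A single Fourier mode}

Recall from \cite{MVN} that, for a two-sided Brownian motion $W$ and a constant $\kappa=\kappa(H)>0$, one can take
\begin{equation}\label{mvn}
B(t)=\kappa\sqrt{2H}\int_\R\bigl((t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\bigr)\,W(dv),\qquad t\ge0,
\end{equation}
where $v_+^a:=v^a\mathbf 1_{\{v>0\}}$.

\begin{lem}\label{mode}
Let $\lambda\ge0$ and $X(t):=\int_0^te^{-\lambda(t-r)}B(dr)$. Let $0\le s\le t$ and $\tau:=(t-s)\wedge\lambda^{-1}$, with $0^{-1}:=\infty$. Then, for all $\theta\in\R$,
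\[
\|X(t)-X(s)\|\le2\tau^H\qquad\text{and}\qquad\|X(t)-\theta X(s)\|\ge\frac\kappa e\,\tau^H .
\]
\end{lem}

\begin{proof}
Put $B(r):=0$ for $r<0$, so that $\|B(r)-B(r')\|\le|r-r'|^H$ for all real $r,r'$. Let $\nu(dr):=\lambda e^{-\lambda r}dr$ on $(0,\infty)$. This is a probability measure if $\lambda>0$, and is zero otherwise. Integration by parts gives
\begin{equation}\label{ibp}
X(t)=B(t)-\int B(t-r)\,\nu(dr).
\end{equation}
Hence $\|X(t)-X(s)\|\le2(t-s)^H$. If $\lambda>0$, we also have, at every time $t$,
\[
\|X(t)\|\le\int\|B(t)-B(t-r)\|\,\nu(dr)\le\int r^H\nu(dr)\le\lambda^{-H}
\]
by Jensen's inequality. These two estimates prove the upper bound.

For the lower bound, let $\Pi$ be the orthogonal projection $\int_\R f\,dW\mapsto\int_{t-\tau}^\infty f\,dW$. Since $t-\tau\ge s\ge0$, formula \eqref{mvn} gives $\|\Pi B(t-r)\|=\kappa(\tau-r)_+^H$ for all $r\ge0$. In particular $\Pi X(s)=0$, and by \eqref{ibp},
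\[
\|X(t)-\theta X(s)\|\ge\|\Pi X(t)\|\ge\kappa\tau^H\bigl(1-\nu((0,\tau])\bigr)=\kappa\tau^He^{-\lambda\tau}\ge\frac\kappa e\,\tau^H.\qedhere
\]
\end{proof}

\subsection{Space-time regularity}

\begin{prop}\label{var}
There is $\eta\in(0,1)$ with the following property. If $p=(t,x)$ and $p'=(s,y)$ lie in $I\times J$, with $0\le t-s\le\eta$ and $|x-y|\le\eta$, then for all $\theta\in\R$,
\[
\|u_1(p)\|\asymp1,\qquad\|u_1(p)-u_1(p')\|\le C\rho(p,p'),\qquad\|u_1(p)-\theta u_1(p')\|\ge c\rho(p,p').
\]
\end{prop}

\begin{proof}
Write $X_n:=X_{1,n}$, $h:=t-s$, $z:=|x-y|$ and $m_n(h):=(h\wedge n^{-2})^{2H}$. Lemma \ref{mode}, applied between times $0$ and $t$, gives $\|X_n(t)\|^2\asymp m_n(t)\asymp(1\vee n)^{-4H}$ for $t\in I$. Thus $\|u_1(p)\|^2=\sum_nq_n\|X_n(t)\|^2\asymp1$ by \eqref{hq}.

By \eqref{mild}, $\E[u_1(p)u_1(p')]=\sum_nq_n\cos(nz)\,\E[X_n(t)X_n(s)]$. Expanding the squares, we find that $\|u_1(p)-\theta u_1(p')\|^2=\sum_nq_nD_n$, where
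\begin{equation}\label{identity}
D_n=\|\cos(nz)X_n(t)-\theta X_n(s)\|^2+\sin^2(nz)\,\|X_n(t)\|^2 .
\end{equation}
Lemma \ref{mode} and the inequality $m_n(t)\ge m_n(h)$ give, for every $\theta$,
\[
D_n\ge c\cos^2(nz)\,m_n(h)+c\sin^2(nz)\,m_n(t)\ge c\bigl(m_n(h)+(1\vee n)^{-4H}\sin^2(nz)\bigr).
\]
For $\theta=1$, the same lemma gives
\begin{align*}
D_n&=\|X_n(t)-X_n(s)\|^2+2(1-\cos(nz))\,\E[X_n(t)X_n(s)]\\
&\le C\bigl(m_n(h)+(1\vee n)^{-4H}(1\wedge nz)^2\bigr).
\end{align*}

It remains to sum over $n$. Take $\eta:=(2n_0)^{-2}$. If $h>0$, then \eqref{hq} and $\alpha\ne2H$ give
\[
\sum_nq_nm_n(h)=h^{2H}\!\!\sum_{n\le h^{-1/2}}\!\!q_n+\!\sum_{n>h^{-1/2}}\!\!q_nn^{-4H}\asymp h^{2H}(1\vee h^{\alpha-2H})+h^\alpha\asymp h^{2\gamma}.
\]
If $z>0$, the indices $n_0\le n\le1/z$ contribute to each of the two spatial sums an amount comparable to
\[
z^2\sum_{n_0\le n\le1/z}n^{1-2\alpha}\asymp z^{2\alpha}\ell(z)^2 .
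\]
The other indices contribute between $0$ and $C(z^2+z^{2\alpha})$. Both increment bounds follow.
\end{proof}

Since $u$ is Gaussian, the proposition and Kolmogorov's theorem provide a continuous version of $u$ on $I\times J$, which we use from now on.

A lower bound on hitting probabilities may be proved on a subrectangle, and an upper bound may be proved on each piece of a finite partition. We therefore assume in the sequel that \emph{both sides of $R:=I\times J$ have length at most $\eta$}.

\section{A Gaussian bound for the bivariate density}

Let $N,N'$ be standard Gaussian vectors in $\R^d$, independent of each other and of $u$. For $p\in R$ and $\e\in[0,1]$, let $f^\e_p$ be the density of $u(p)+\e N$. Since $\|u_1(p)\|\asymp1$,
\begin{equation}\label{one}
f^\e_p\le C\ \text{ on }\R^d,\qquad f^\e_p\ge c\ \text{ on }[-M,M]^d .
\end{equation}

\begin{prop}\label{two}
Let $p,p'\in R$ and $\e\in[0,1]$, and suppose that $\sigma^2:=\rho(p,p')^2+\e^2>0$. Then $(u(p)+\e N,\,u(p')+\e N')$ has a density, which satisfies
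\[
f^\e_{p,p'}(a,b)\le C\sigma^{-d}\exp\Bigl(-\frac{|a-b|^2}{C\sigma^2}\Bigr),\qquad a,b\in\R^d .
\]
\end{prop}

\begin{proof}
The coordinates are i.i.d., so it suffices to treat $d=1$. By symmetry we may assume that $p$ has the later time coordinate. Let $\Gamma$ be the covariance matrix of $(u(p),u(p'))$, and $\Gamma_\e:=\Gamma+\e^2\,\mathrm{Id}$. By Proposition \ref{var},
\[
\det\Gamma_\e\ge\det\Gamma+\e^2\operatorname{tr}\Gamma=\|u(p')\|^2\min_\theta\|u(p)-\theta u(p')\|^2+\e^2\operatorname{tr}\Gamma\ge c\sigma^2 .
\]
With $w:=(a,b)$ and $v:=(1,-1)$, the Cauchy--Schwarz inequality and Proposition \ref{var} give
\[
(a-b)^2=(w\cdot v)^2\le(w\cdot\Gamma_\e^{-1}w)(v\cdot\Gamma_\e v)\le C\sigma^2\,(w\cdot\Gamma_\e^{-1}w).
\]
Insert these two bounds into $f^\e_{p,p'}(w)=(2\pi)^{-1}(\det\Gamma_\e)^{-1/2}\exp(-\frac12w\cdot\Gamma_\e^{-1}w)$.
\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}(a)}

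Write $g(r):=r^{d-\beta}\ell(r)$ for all values of $\alpha$ and $d$. The function $\ell\ge1$ is non-increasing, $r^\alpha\ell(r)$ is increasing, and
\begin{equation}\label{ell}
\ell(r)^2\le\ell(v)^2+\log(v/r)\le\ell(v)^2\bigl(1+\log(v/r)\bigr)\qquad(0<r\le v).
\end{equation}

\begin{lem}\label{geom}
\begin{itemize}
\item[\textnormal{(a)}] For $p\in R$ and $v>0$, the set $\{p'\in R:\rho(p,p')\le v\}$ has area at most $4v^\beta/\ell(v)$.
\item[\textnormal{(b)}] For $0<v\le1$, there is a set $G(v)\subset R$ of at most $Cv^{-\beta}\ell(v)$ points such that every $p\in R$ satisfies $\rho(p,p')\le2v$ for some $p'\in G(v)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_v:=v^{1/\gamma}$ and $z_v:=v^{1/\alpha}/\ell(v)$. We claim that
\[
\rho(p,p')\le v\quad\Longrightarrow\quad|t-s|\le h_v\text{ and }|x-y|\le z_v\quad\Longrightarrow\quad\rho(p,p')\le2v .
\]
This is clear for $\alpha<1$. For $\alpha=1$, the inequality $z\ell(z)\le v$ forces $z\le v$, hence $z\le v/\ell(z)\le z_v$. Conversely, $z_v\ell(z_v)\le2v$ because $\ell(z_v)^2\le\ell(v)^2+\log\ell(v)$ by \eqref{ell}. The first implication gives (a). The second gives (b), with $G(v)$ a grid of mesh $h_v\times z_v$.
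\end{proof}

We start with the lower bound.

\begin{prop}\label{low}
Let $k(r):=\int_r^\infty\bigl(1\wedge(v^\beta/\ell(v))\bigr)v^{-d-1}dv$. Every compact set $A\subseteq[-M,M]^d$ satisfies $\P\{u(R)\cap A\ne\emptyset\}\ge c\,\Capa_k(A)$.
\end{prop}

\begin{proof}
Let $\mu$ be a probability measure on $A$ with $I_k(\mu)<\infty$. For $0<\e\le1$, let $\phi_\e$ be the density of $\e N$, and define
\[
Z_\e:=\int_Rdp\int_A\mu(da)\,\phi_\e(a-u(p)).
\]
Then $\E Z_\e=\int_Rdp\int_A\mu(da)f^\e_p(a)\ge c$ by \eqref{one}. Next, for $r=|a-b|$, Proposition \ref{two} gives
\[
\E\bigl[\phi_\e(a-u(p))\,\phi_\e(b-u(p'))\bigr]=f^\e_{p,p'}(a,b)\le C(\sigma\vee r)^{-d}\le C(\rho(p,p')\vee r)^{-d}.
\]
By Fubini's theorem and Lemma \ref{geom}(a),
\[
\int_R(\rho(p,p')\vee r)^{-d}dp'=d\int_r^\infty\operatorname{area}\{p'\in R:\rho(p,p')\le v\}\,v^{-d-1}dv\le Ck(r).
\]
Therefore $\E Z_\e^2\le CI_k(\mu)$.

Let $F:=\{u(R)\cap A\ne\emptyset\}$. Outside $F$, the compact sets $u(R)$ and $A$ are at positive distance, so $Z_\e\to0$ as $\e\downarrow0$. Being bounded in $L^2$, the $Z_\e$ are uniformly integrable, and thus $\E[Z_\e\mathbf 1_{F^c}]\to0$. Consequently
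\[
c\le\liminf_{\e\downarrow0}\E[Z_\e\mathbf 1_F]\le\bigl(CI_k(\mu)\,\P(F)\bigr)^{1/2}.\qedhere
\]
\end{proof}

The upper bound reduces to an estimate for small balls.

\begin{prop}\label{up}
For all $z\in\R^d$ and $0<\e\le1$, we have $\P\{u(R)\cap B(z,\e)\ne\emptyset\}\le Cg(\e)$.
\end{prop}

\begin{proof}
We pair finer and finer grids with smaller and smaller balls. For $j\ge0$, set
\[
G_j:=G(2^{-j}\e),\qquad r_j:=(1+2^{-j/2})\e,\qquad E_j:=\{u(G_j)\cap B(z,r_j)\ne\emptyset\}.
\]
By Lemma \ref{geom}(b) and \eqref{ell}, $\#G_j\le C2^{j\beta}\sqrt{1+j}\;\e^{-\beta}\ell(\e)$. If $u(R)$ meets $B(z,\e)$, then by continuity $E_j$ occurs for all large $j$. Considering the first $j$ for which it occurs, we get
\begin{equation}\label{chain}
\P\{u(R)\cap B(z,\e)\ne\emptyset\}\le\P(E_0)+\sum_{j\ge1}\P(E_j\setminus E_{j-1}).
\end{equation}
By \eqref{one}, $\P(E_0)\le C\e^d\,\#G_0\le Cg(\e)$.

Let $j\ge1$. To each $p\in G_j$ attach a point $p'\in G_{j-1}$ with $\rho(p,p')\le2^{2-j}\e$. On $E_j\setminus E_{j-1}$, some $p\in G_j$ has $|u(p)-z|<r_j$, whereas $|u(p')-z|\ge r_{j-1}$. For this $p$ we have $p'\ne p$,
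\[
|u(p)-z|<2\e\qquad\text{and}\qquad|u(p)-u(p')|\ge(\sqrt2-1)2^{-j/2}\e\ge\tfrac1{10}2^{j/2}\rho(p,p').
\]
For a fixed pair $p\ne p'$, integrate the bound of Proposition \ref{two} for $f^0_{p,p'}(a,b)$, substituting $b=a+\rho(p,p')w$. The probability of the displayed event is then at most
\[
C\int_{B(z,2\e)}da\int_{|w|\ge2^{j/2}/10}e^{-|w|^2/C}dw\le C\e^d\exp(-c2^j).
\]
Summing over $p\in G_j$ gives $\P(E_j\setminus E_{j-1})\le C2^{j\beta}\sqrt{1+j}\,\exp(-c2^j)\,g(\e)$. These coefficients are summable in $j$, so \eqref{chain} finishes the proof.
\end{proof}

\begin{rem}
This argument uses only the continuity of $u$ and the upper bounds on its one- and two-point densities, not the fact that $u$ is Gaussian. A different route to sharp upper bounds for non-Gaussian fields, through the density of a supremum, is developed in \cite{DNP}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t1} and Theorem \ref{t2}\textnormal{(a)}]
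Since $\ell\ge1$, direct integration gives $k(r)\le CK_{d-\beta}(r)$ for $0\le r\le2M\sqrt d$, whatever the sign of $d-\beta$. If $d>\beta$, then \eqref{ell} gives the sharper bound
\[
k(r)\le\frac{r^{\beta-d}}{\ell(r)}\int_1^\infty w^{\beta-d-1}\sqrt{1+\log w}\,dw=\frac C{g(r)} .
\]
Both lower bounds now follow from Proposition \ref{low}.

If $d\le\beta$, then \eqref{upper} holds because $\Hm_{d-\beta}(A)\ge1$ for every nonempty $A$. Let $d>\beta$, and cover $A$ by balls $B(z_i,r_i)$ with $r_i\le1$. By Proposition \ref{up} and \eqref{ell},
\[
\P\{u(R)\cap A\ne\emptyset\}\le C\sum_ig(r_i)\le C\sum_ig(2r_i).
\]
Taking the infimum over covers bounds the probability by $C\Hm_g(A)$. This is the upper bound of Theorem \ref{t2}(a) when $\alpha=1$, and it is \eqref{upper} when $\alpha<1$.
\end{proof}

\appendix
\section{Appendix: Proof of Theorem \ref{t2}(b)}

Let $\alpha=1$ and $\delta:=d-\beta>0$. By Theorem \ref{t2}(a), it suffices to find a compact set $A$ with $\Hm_\delta(A)=0$ which carries a probability measure $\mu$ with $I_{1/g}(\mu)<\infty$. Both properties survive a contraction, so we may work in $[0,1]^d$. Sets of this kind are classical (see \cite{Taylor}); we give a direct construction.

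Given digits $b_j\in\{0,1\}$, infinitely many of which equal $1$, let $\mu$ be the law of $\sum_{j\ge1}b_j2^{-j}\omega_j$, where the $\omega_j$ are independent and uniform on $\{0,1\}^d$. Let $A$ be the support of $\mu$. The $j$th partial sum is uniform on $L_j:=2^{d(b_1+\dots+b_j)}$ points of $2^{-j}\mathbb Z^d$, and the remainder lies in $[0,2^{-j}]^d$. Hence $A$ is covered by $L_j$ cubes of side $2^{-j}$, and every closed ball of radius $2^{-j}$ has $\mu$-mass at most $4^d/L_j$. Put $w_j:=2^{-j\delta}L_j$. Splitting the energy into dyadic shells and using $\ell(2^{-j})\ge c\sqrt j$, we obtain
\[
\Hm_\delta(A)\le C\liminf_{j\to\infty}w_j,\qquad I_{1/g}(\mu)\le C+C\sum_{j\ge1}\frac1{w_j\sqrt j}.
\]

Starting from $w_0=1$, a digit $1$ multiplies $w_j$ by $2^\beta$ and a digit $0$ multiplies it by $2^{-\delta}$. We choose the digits in successive blocks. Block $m\ge1$ consists of $8^m$ ones, followed by the least number of zeros (possibly none) that makes $w_j\le2^{-m}$. Then $\liminf w_j=0$, so $\Hm_\delta(A)=0$.

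Throughout block $m$ we have $j\ge8^{m-1}$ and, by induction, $w_j\ge2^{-m-\delta}$. The numbers $1/w_j$ in this block form two geometric progressions, of ratios $2^{-\beta}$ and $2^\delta$, so their sum is at most $C2^m$. Therefore
\[
I_{1/g}(\mu)\le C+C\sum_{m\ge1}2^m8^{-m/2}<\infty,
\]
as required. \qed

\end{document}
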